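\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\br}[1]{[\![#1]\!]}
\newcommand{\dv}{\operatorname{div}}
\begin{document}

\title{Exact Ising transition in a driven lattice gas with
nearest-neighbor exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations indicate that the driven lattice gas with nearest-neighbor
exclusion has a continuous Ising transition once hops beyond the nearest
neighbors are allowed. We prove this behavior for a variant of the model.
For Fisher's hard-square gas, which has an attraction across alternate
plaquettes, we construct finite-range hopping rates that obey local detailed
balance in a uniform field and keep the Gibbs weight stationary at every
drive, including the infinite one. The driven state is homogeneous and
carries a positive current. Sublattice order sets in continuously at
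$\rho_c=\sqrt2/4$, and the correlation functions of the local order parameter
are exactly those of the two-dimensional Ising model.
\end{abstract}

\maketitle

A basic question about driven diffusive systems is whether an equilibrium
universality class can survive a steady particle current. The question is
difficult because the stationary distribution is rarely known. Moreover,
rates that are equivalent in equilibrium may lead to different phases under
a drive \cite{kls,kka}.

The square lattice gas with nearest-neighbor exclusion (NNE) is a good
example. Dickman found that a strong drive makes its sublattice ordering
discontinuous and creates a jammed phase if particles hop only to
nearest-neighbor (NN) sites \cite{dickman}. Szolnoki and Szab\'o added
next-nearest-neighbor hops \cite{ss}. Their simulations, supported by a
cluster approximation, indicated a homogeneous state and a continuous Ising
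transition at any drive. Field theory suggests the same class for driven
gases with repulsion \cite{lsz}, and later simulations treated shear-like
drives \cite{pd}. We know of no published proof of Ising behavior for a
single-species lattice gas with finite-range rates and a nonzero current.

The closest exact results are the following. Katz, Lebowitz, and Spohn
observed that a Gibbs weight stays stationary in a field if the rates satisfy
a gradient condition, and they solved this condition for the Ising chain
\cite{kls}. It also holds for the one-dimensional NNE gas, but fails for the
usual rates of interacting gases in two dimensions \cite{spohn,hazra}. The
limit of infinitely fast hops along the field is solvable, with mean-field
exponents \cite{vbs}. Irreversible dynamics with a given two-dimensional
Gibbs state have been built from spin flips \cite{kunsch} and from local
cycles of hops, which give no mean transport \cite{dcg}. They also exist for
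dimer and six-vertex models, with moves of unbounded size \cite{bb}.

Here we prove the scenario of Ref.~\cite{ss} for an NNE gas on the square
lattice. Our model differs from that of Ref.~\cite{ss} in two ways. It
includes the diagonal attraction for which Fisher solved the equilibrium
problem \cite{fisher}. Also, the hops have a longer, though finite, range,
and their rates depend on the surrounding particles. The static formulas
below follow from Fisher's mapping. The new point is that they hold in a
current-carrying state at arbitrary drive.

We take an $L\times L$ torus with $L$ even. A configuration $\eta$ is a set
of $N$ occupied sites, no two of them adjacent, and $n_e=0,1$ is the
occupation of site $e$. Shade the plaquettes like a chessboard and label the
shaded ones by their centers $x$. Put $a=(1,1)$, $b=(1,-1)$, and
$c=a+b=(2,0)$. The corners $x\pm a/2$ belong to sublattice $A$ and the
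corners $x\pm b/2$ to sublattice $B$. Fisher's weight is
\begin{equation}
w(\eta)=2^{\,\text{number of empty shaded plaquettes}} .
\end{equation}
At fixed $N$ this amounts to a factor $2$ for each pair of particles on a
common shaded plaquette.

In a hop $\eta\to\eta'$ one particle moves to another site without violating
the exclusion. Lengths are measured in the maximum norm. If $\Delta$ is the
horizontal displacement, the rate is
\begin{equation}
W(\eta\to\eta')=\frac{\Gamma(\eta,\eta')}{w(\eta)}\,\lambda(\Delta),
\qquad
\lambda(\Delta)=\frac{2P-1}{\left|1-[(1-P)/P]^{\Delta}\right|},
\qquad \lambda(0)=\frac12 ,
\label{rates}
\end{equation}
where $\Gamma\ge0$ is symmetric. The drive $P$ lies in $[1/2,1]$, and
$\lambda$ is defined at the endpoints by continuity. Thus $\lambda(1)=P$ and
$\lambda(-1)=1-P$, as usual. The rates of a hop and of its reverse have the
ratio $[w(\eta')/w(\eta)][P/(1-P)]^\Delta$, which is local detailed balance
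in a uniform field. At $P=1$ no particle ever moves to the left.

The order parameter is $\Phi=(N_A-N_B)/N$, where $N_A$ and $N_B$ count the
particles on the two sublattices. Its local version $s_x$ is $+1$, $-1$, or
$0$ according as plaquette $x$ holds $A$ particles, $B$ particles, or none.
For the zero-field square lattice Ising model with coupling $K$, let $g_1$
and $g_2$ be the first- and second-neighbor correlations and $m$ the
spontaneous magnetization. With $k=\sinh^{-2}2K$ and
$\omega=(1+k^2-2k\cos\theta)^{1/2}$, one has \cite{mw}
\begin{equation}
g_1=\tfrac12\coth 2K\,\big[1+(1-k)\,\overline{1/\omega}\,\big],
\qquad
g_2=\overline{(1-k\cos\theta)/\omega}\,,
\label{onsager}
\end{equation}
where the bar is the average over $\theta$. These formulas hold for both
signs of $K$. For $K>0$ one has $m=(1-k^2)^{1/8}$ if $k<1$, and $m=0$
otherwise.

Our main result is the following. \emph{There are an integer $R$ and a
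function $\Gamma$, positive on all hops of length at most $R$ and zero on
hops longer than $3R$, such that $w$ is stationary for every $P$, every $N$,
and all large $L$. The ratio $\Gamma/w$ is a fixed function of the particles
within a finite distance of the hop.} The rates are invariant under
translation by $a$ and $b$. They are also invariant under reflection in a
horizontal line through a plaquette center, which exchanges the sublattices.
If $L\to\infty$ with $N/L^2\to\rho\in(0,1/2)$, this state has the following
properties for every $P$.
\begin{enumerate}
\item[(i)] A single closed communicating class carries a fraction of the
weight that tends to one. In this class the stationary state is unique.
\item[(ii)] The concentration in any square of side proportional to $L$
tends to $\rho$ in probability, so there is no phase separation.
\item[(iii)] The current per site tends to $(2P-1)j(\rho)$ with $j(\rho)>0$.
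\item[(iv)] The correlations of $s_x$ at distinct plaquettes tend to the spin
correlations of the symmetric Ising state, and $|\Phi|$ tends in probability
to $\Phi_\infty$. The coupling $K$ and the limit $\Phi_\infty$ are given by
\begin{equation}
\rho=\tfrac14\,(1-e^{-4K})(1+g_1),\qquad \Phi_\infty=\frac{2m}{1+g_1}.
\label{state}
\end{equation}
\end{enumerate}

The concentration in Eq.~(\ref{state}) increases continuously and strictly
with $K$. At $k=1$ we have $e^{-4K}=3-2\sqrt2$ and $g_1=1/\sqrt2$. Near this
point Eq.~(\ref{onsager}) gives
$g_1-1/\sqrt2\sim(1-k)\,|\ln|1-k||/(\pi\sqrt2)$. The transition is therefore
continuous at every drive. With $\rho_r=(\rho-\rho_c)/\rho_c$,
\begin{equation}
\rho_c=\frac{\sqrt2}{4},\qquad
\Phi_\infty\sim(4-2\sqrt2)
\left[\frac{2\pi(1+\sqrt2)\,\rho_r}{|\ln\rho_r|}\right]^{1/8}
\quad (\rho_r\downarrow0).
\label{critical}
\end{equation}
The logarithm is the Fisher renormalization caused by fixing the
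concentration \cite{renorm}. At $\rho_c$ the two-point function of $s_x$
decays with the Ising exponent $1/4$.

To prove these statements we use the language of flows \cite{dcg}. A flow is
an antisymmetric function $J(\eta,\eta')$ on hops, and its divergence is
$\dv J(\eta)=\sum_{\eta'}J(\eta,\eta')$. We shall construct a
divergence-free flow of range at most $3R$, with $J/w$ local and translation
invariant. It will vanish on vertical hops, be nonnegative on rightward hops,
and be positive on rightward hops of length at most $R$. Averaging it with
its mirror image then provides the reflection symmetry. We set $\Gamma=|J|$,
except that $\Gamma=\min\{w(\eta),w(\eta')\}$ on vertical hops of length at
most $R$. Since $\lambda(\Delta)-\lambda(-\Delta)=2P-1$ for $\Delta>0$,
\begin{equation}
w(\eta)W(\eta\to\eta')-w(\eta')W(\eta'\to\eta)=(2P-1)J(\eta,\eta').
\label{net}
\end{equation}
Summing over $\eta'$ shows that $w$ is stationary for every $P$.

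The construction uses Fisher's auxiliary spins. Place $\sigma_x=\pm1$ on each
shaded plaquette. These spins form a square lattice whose bonds are the sites
of the gas. Call an $A$ site \emph{open} if both of its spins are $+$, and a
$B$ site open if both are $-$. Open sites are never adjacent. A pair
$(\sigma,\eta)$ is \emph{admissible} if all particles are on open sites. For
a function $f(\sigma,\eta)$, let $\br{f}(\eta)$ be its sum over the
admissible $\sigma$. A nonempty plaquette has $\sigma_x=s_x$, while the spin
of an empty one is free. Hence $\br{1}=w$, and adding a particle divides $w$
by at most $4$. The number of open sites is
\begin{equation}
M=\tfrac14L^2+\tfrac14\sum_{\langle xx'\rangle}\sigma_x\sigma_{x'} .
\label{M}
\end{equation}
Give each admissible pair the weight $\zeta^N$ and put $y=1+\zeta=e^{4K}$.
The spins then have the Ising weight $y^M$. Given the spins, the open sites
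are empty independently with probability $1/y$.

The first step is an explicit divergence-free flow, which does not yet have
the required signs. Let $N_x$ be the number of particles on plaquette $x$ and
$o_x$ the number of its empty open corners. Let $S_x$ be the sum of the four
neighboring spins, and define
\begin{equation}
\psi_x=\sigma_x\left(1+\frac{2o_x}{N_x+1}\right).
\end{equation}
If $n$ corners are open, the sum of $\zeta^{N_x}o_x/(N_x+1)$ over their
occupations is $(y^n-1)/\zeta$. The term $-1/\zeta$ drops out of the sum of
$\zeta^{N_x}\psi_x$ when we also sum over $\sigma_x$. Under these two
summations we may therefore replace
\begin{equation}
\psi_x\ \longrightarrow\ \frac{y+1}{y-1}\,\sigma_x=\sigma_x\coth2K .
\label{psi}
\end{equation}
Now let $f$ be any function that does not depend on the spins or the corner
occupations of the plaquettes $x$, $x+a$, and $x+b$. For each of $u=a,b$ we
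define two flows.

The first acts inside plaquette $x$. Fix all other spins and all particles
outside the plaquette. Call a corner accessible if it is open for one of the
two values of $\sigma_x$. Call $x+u/2$ the front, $x-u/2$ the back, and the
other two corners the sides. Let $\alpha_+,\alpha_-\in\{0,1\}$ indicate
whether the front and the back are accessible, and let $v$ count the
accessible sides. For $N_x=1$, send the flow $f$ from the front to each side,
$f$ from each side to the back, and $vf$ from the back to the front, whenever
both ends are accessible. Then sum over the fixed spins. The divergence of
this flow is
\begin{equation}
\tfrac12\br{f\,(\psi_x-S_x/2)(\sigma_{x+u}-\sigma_{x-u})}.
\label{star}
\end{equation}
By symmetry it suffices to check this for $u=a$. In that case
$S_x/2=\alpha_++\alpha_--v$ and
$(\sigma_{x+a}-\sigma_{x-a})/2=\alpha_+-\alpha_-$. For one particle at the
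front, the back, or a side, $\psi_x-S_x/2$ equals $v$, $v$, or
$-\alpha_+-\alpha_-$. The products are $v(1-\alpha_-)$, $-v(1-\alpha_+)$, and
$\alpha_--\alpha_+$, which are the net outflows divided by $f$. For particles
at both front and back, $\alpha_+-\alpha_-=0$. For particles on both sides,
the product is $(1-\alpha_+-\alpha_-)(\alpha_+-\alpha_-)=0$. For an empty
plaquette, $\psi_x-S_x/2$ sums to zero over $\sigma_x$.

The second flow carries particles from $x$ to $x'=x+u$. Take a configuration
$\xi$ with one extra particle, and distinct occupied corners $e$ of $x$ and
$e'$ of $x'$. Send the flow
\[
\frac{\br{f\sigma_x\sigma_{x'}}(\xi)}{N_x(\xi)\,N_{x'}(\xi)}
\]
from $\xi\setminus\{e'\}$ to $\xi\setminus\{e\}$. In the divergence we may
include the terms $e=e'$, since they cancel. The numerator vanishes if either
plaquette is empty. The total amount sent from $\eta$ is thus
$\br{f\sigma_x\sigma_{x'}o_{x'}/(N_{x'}+1)}(\eta)$. The amount received is
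the same expression with $x$ and $x'$ exchanged. The divergence is therefore
\begin{equation}
\tfrac12\br{f\,(\sigma_x\psi_{x+u}-\psi_x\sigma_{x+u})}.
\label{pair}
\end{equation}

Let $I_x[f]$ be the sum of the two flows over $u=a,b$. We add
Eqs.~(\ref{star}) and (\ref{pair}) and use
\[
S_x(\sigma_{x+a}+\sigma_{x+b}-\sigma_{x-a}-\sigma_{x-b})
=2(\sigma_{x+a}\sigma_{x+b}-\sigma_{x-a}\sigma_{x-b}).
\]
The result is a lattice divergence,
\begin{gather}
\dv I_x[f]=\sum_{u=a,c}\br{f\,(h_u(x)-h_u(x-u))},
\label{cons}\\
h_a(x)=\tfrac12(\sigma_x\psi_{x+a}-\sigma_{x+a}\psi_{x+c}),\qquad
h_c(x)=\tfrac12\sigma_{x+a}(\psi_{x+c}-\sigma_{x+b}).
\nonumber
\end{gather}
This is a particle-conserving counterpart of the identity behind K\"unsch's
directed Ising dynamics \cite{kunsch}. From now on $u$ takes the values $a$
and $c$. By Eqs.~(\ref{onsager}) and (\ref{psi}), the infinite-volume
averages are
\begin{equation}
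\langle h_a\rangle=0,\qquad
2\langle h_c\rangle=g_1\coth2K-g_2
=\tfrac12(1+k-\overline{\omega})\equiv\Theta .
\label{theta}
\end{equation}

The flow $I=\sum_xI_x[1]$ is divergence free and has range two, so it already
gives a fully explicit driven model. Take the rates $[\,|I|+(2P-1)I\,]/(2w)$
and add unbiased Metropolis hops of length at most three. Then $w$ is
stationary, and the proofs of (i), (ii), and (iv) below apply. The mean
displacement carried by $I_x[1]$ is
$-\sum_{e,u}e_1\langle n_e\,(h_u(x)-h_u(x-u))\rangle$, where the subscript
$1$ denotes the horizontal coordinate. In a pure phase with $k\ne1$ the
correlations decay exponentially, and shifting $e$ turns this sum into
$-\sum_uu_1\zeta\,d\langle h_u\rangle/d\zeta$. The current per site of the
explicit model is thus
\begin{equation}
-(2P-1)\,\frac{\zeta}{2}\,\frac{d\Theta}{d\zeta},
\label{explicit}
\end{equation}
and by continuity this also holds at $k=1$. It is positive for $P>1/2$,
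because $d\overline\omega/dk<1$ and $dk/d\zeta<0$. However, this drive is not
a uniform field. On vertical NN hops the contributions of $a$ and $b$ to
$I_x[f]$ cancel, but on horizontal NN hops they add and, for $f>0$, point to
the left.

The second step adds a much stronger rightward flow. At fixed $\sigma$ the
particles form an ordinary exclusion gas on the open sites, which is easily
driven. This fails only in regions with almost no open sites. We shall see
that an exponentially small admixture of the first flow repairs the failure
exactly.

Let $d$ be a large integer and $R=20d$. Below, $C$ denotes constants that are
independent of $R$ and $L$ and may change from line to line. All arbitrary
choices are made by fixed local rules that commute with translations. A hop
is called \emph{long} if it is not an NN hop. For a long hop,
$\eta\cup\eta'$ is an allowed configuration.

Define the numbers $t_i$ by expanding $\Theta$ about $y=0$, which is the
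antiferromagnetic limit of the spins. Since $k=4y/(1-y)^2$,
\begin{equation}
-\Theta=-\frac k2+\frac12\sum_{n\ge1}\binom{1/2}{n}^2k^{2n}
=\sum_{i\ge1}t_iy^i .
\label{series}
\end{equation}
The terms $-k/2$ and $k^2/8$ contribute $-2i+2\binom{i+1}{3}$ to $t_i$. All
other terms contribute nonnegative amounts, and the one with
$n=\lfloor i/2\rfloor$ contributes at least $4^i/(Ci^3)$. The series has a
positive radius of convergence. Hence
\begin{equation}
t_1=t_2=-2,\qquad 0<t_i\le C^i\quad(i\ge3),\qquad
t_i\ge3^i\quad\text{for large }i .
\label{t}
\end{equation}

Fix $\sigma$. For a set $X$ of open sites put $\chi_X=\prod_{e\in X}(1-n_e)$.
Given open sites $e,e'\notin X$, send a unit flow through every hop from $e$
to $e'$ between admissible configurations in which $X$ is empty. This flow
has the divergence
\begin{equation}
\chi_X(n_e-n_{e'})=\chi_{X\cup\{e'\}}-\chi_{X\cup\{e\}},
\label{unit}
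\end{equation}
as in gradient models of the porous-medium type \cite{glt}. For $l\le d$ and
a region $\Lambda$ with at least $d$ open sites, let $U_l(\Lambda)$ be the
average of $\chi_X$ over all sets of $l$ open sites in $\Lambda$. Its mean
over the particles is $y^{-l}$.

For two such regions, order the open sites of $\Lambda\cup\Lambda'$ uniformly
at random. Let $X$, $X''$, and $X'$ consist of the first $l$ of them in
$\Lambda$, $\Lambda\cup\Lambda'$, and $\Lambda'$, respectively. Pass from $X$
to $X''$, and then to $X'$, by replacing the differing sites one at a time.
Add the corresponding unit flows and average over the ordering. By
Eq.~(\ref{unit}) the resulting flow satisfies
\begin{equation}
\dv T_l(\Lambda,\Lambda')=U_l(\Lambda')-U_l(\Lambda),\qquad |T_l|\le2 .
\label{T}
\end{equation}
Since $X''\setminus X\subset\Lambda'\setminus\Lambda$ and
$X''\setminus X'\subset\Lambda\setminus\Lambda'$, its hops lead from
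$\Lambda$ to $\Lambda'\setminus\Lambda$ or from $\Lambda\setminus\Lambda'$ to
$\Lambda'$. Let $Q_x$ be the square of sites within distance $R$ of $x$. Then
$T_l(Q_x,Q_{x+c})$ consists only of long hops to the right.

Let $\Lambda_x$ be $Q_x$ without the sites within distance $3$ of $x$. Put
$\epsilon_x=1$ if $\Lambda_x$ has fewer than $d$ open sites, and
$\epsilon_x=0$ otherwise. Write
$\gamma_{xu}=(1-\epsilon_x)(1-\epsilon_{x+u})$. For $\epsilon_x=0$ define
\[
V_x=U_d(\Lambda_x),\qquad H_x=\tfrac12\sum_{l=1}^{d-1}t_{d-l}\,U_l(Q_x),
\]
and for $\epsilon_x=1$ set both to zero. Our trial flow is
\begin{equation}
J_0=\sum_xI_x[V_x-2]
+\sum_{x,u,\sigma}\gamma_{xu}\,h_u(x)\,T_d(\Lambda_x,\Lambda_{x+u})
+\tfrac12\sum_{x,\sigma}\gamma_{xc}\sum_{l=1}^{d-1}t_{d-l}\,T_l(Q_x,Q_{x+c}).
\label{J0}
\end{equation}
Because of the hole in $\Lambda_x$, the function $V_x$ is an allowed choice
of $f$, and the hops in the second sum leave $h_u(x)$ unchanged. We apply
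Eqs.~(\ref{cons}) and (\ref{T}), sum by parts, and add
$\sum_x(H_x-H_{x+c})=0$. This gives $\dv J_0=\sum_x\br{r_x}$ with
\begin{equation}
r_x=\sum_u(1-\gamma_{xu})
\big\{h_u(x)(V_x-V_{x+u})+\delta_{uc}(H_x-H_{x+c})\big\}.
\label{r}
\end{equation}

The third step removes this defect. It rests on a simple observation:
\emph{if a site joins two equal spins, each unshaded plaquette containing it
has an open corner.} Indeed, suppose that an $A$ site joins two minus spins.
If one of the other two spins around the plaquette is minus, a $B$ corner is
open. Otherwise the opposite $A$ corner is open. The case of a $B$ site
between plus spins is symmetric, and in the remaining cases the site itself
is open.

For a square $D$ of sites, call a spin inner if all four corners of its
plaquette lie in $D$, and a boundary spin if only some do. The \emph{inner
variables} are the inner spins and the particles in $D$. Let $D_x$ be the
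square of half-side $R+6$ about $x$. Suppose that one of $\epsilon_x$,
$\epsilon_{x+a}$, $\epsilon_{x+c}$ equals one. By the observation, at most
$CR$ sites of $D_x$ then join equal spins, including those near the hole and
the rim. These sites determine the spins up to a global flip, and they
contain all the particles. So at most $e^{CR\ln R}$ values of the inner
variables are possible. In contrast, a configuration with at most $CR$
particles in $D_x$ leaves at least $2R^2-CR$ inner spins free. In particular,
for large $R$ and every $\eta$,
\begin{equation}
\br{\gamma_{xc}}\ge w/2 .
\label{good}
\end{equation}

Call a function of the inner variables and boundary spins of $D_x$
\emph{negligible} if it has two properties. It vanishes when $D_x$ holds more
than $CR$ particles. For all boundary spins, the sum of its absolute values
over the inner variables is at most $e^{CR\ln R}$. By the preceding count and
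Eq.~(\ref{t}), $r_x$ is negligible. Write $f\simeq f'$ if, for all $\zeta>0$
and all boundary spins, the sum of $\zeta^n(f-f')$ over the admissible inner
variables vanishes. Here $n$ is the number of particles in the square.

\emph{If $f$ is negligible, independent of $\zeta$, and $f\simeq0$, then
$\br{f}$ is the divergence of a flow on long hops inside $D_x$ whose
magnitude is at most $w$.} To see this, fix the boundary spins and sum $f$
over the inner spins. The result has total zero over the particle
configurations with any given $n$, and only $n\le CR$ matters. Any two such
configurations are connected by long hops. Indeed, for large $R$ there are
$n$ interior $A$ sites that neither belong to nor touch either configuration,
and the particles can be moved there one at a time. On a spanning tree, the
function is then the divergence of a flow of magnitude at most $e^{CR\ln R}$.
Summing over the spins that are not inner gives a flow bounded by
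$e^{CR\ln R}\,2^{CR-2R^2}w\le w$.

The function $r_x$ itself need not satisfy $r_x\simeq0$. Averaging $U_l$ over
the particles in Eq.~(\ref{r}) gives
\begin{equation}
r_x\simeq\sum_u(\epsilon_{x+u}-\epsilon_x)F_u(x),\qquad
F_u(x)=y^{-d}\Big\{h_u(x)+\tfrac12\delta_{uc}\sum_{i=1}^{d-1}t_iy^i\Big\}.
\label{F}
\end{equation}
The key fact is that $\epsilon_{x+u}F_u(x)$ can be replaced by a function
independent of $\zeta$. Let $D$ be the square of half-side $R+3$ about $x$,
and fix its boundary spins. Let $Z$ be the sum of
$\zeta^n\epsilon_{x+u}F_u(x)$ over the inner variables of $D$.
\emph{Then $Z$ is a polynomial in $\zeta$.}

Since $y^dZ$ is a polynomial, we need only show that $Z$ stays bounded as
$y\to0$. Make the replacement (\ref{psi}), which turns $F_u$ into a spin
function $\tilde F_u=O(y^{-d})$, and sum over the particles. This gives
$Z=\sum_\sigma y^{M_D}\epsilon_{x+u}\tilde F_u$, where $M_D$ counts the open
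sites of $D$. Both sides are rational in $y$, so the identity also holds for
$0<y<1$. There $y^{M_D}$ is the weight of the zero-field Ising
antiferromagnet. Terms with $M_D\ge d$ are bounded and may be added or
removed freely, so we may drop the factor $\epsilon_{x+u}$.

Now consider the $d$ concentric square circuits of the spin lattice about $x$
with half-sides $3d,3d+3,\dots,6d-3$, in units of its spacing. They lie well
inside $D$. If the spins alternate on none of them, our observation provides
$d$ distinct open sites. We may therefore keep only the terms in which the
spins alternate on some circuit. Fix the outermost such circuit and the spins
on and outside it. The remaining sum is a polynomial in $y$ times the mean of
$\tilde F_u$ in an antiferromagnet with a ground-state boundary condition.

In the convergent low-temperature cluster expansion \cite{fv}, each unit of
contour length costs $y^{1/2}$. A cluster that affects the central spins and
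reaches the circuit has total length greater than $2d$. Hence the mean of
$h_u$ differs from its infinite-volume value (\ref{theta}) by $O(y^d)$. By
Eq.~(\ref{series}) the braces in Eq.~(\ref{F}) have mean $O(y^d)$, and so $Z$
is bounded, as claimed. This cancellation is the reason for the choice of the
$t_i$.

The polynomial $y^dZ$ has degree at most $CR$ and coefficients bounded by
$e^{CR\ln R}$. Multiplication by the power series of $(1+\zeta)^{-d}$ shows
that the same holds for $Z$. For each $n$ up to the degree, choose one
configuration with $n$ particles on interior $A$ sites of $D$ and all inner
spins plus. Let $Y_u(x)$ equal the coefficient of $\zeta^n$ in $Z$ on this
configuration, and zero on all configurations not chosen. Then $Y_u(x)$ does
not depend on $\zeta$. The squares $D_x$ and $D_{x+u}$ contain $D$ and have
only $O(R)$ further variables. In both of them, therefore, $Y_u(x)$ is
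negligible and $Y_u(x)\simeq\epsilon_{x+u}F_u(x)$. It follows that
\begin{equation}
\tilde r_x\equiv r_x-\sum_u\big[Y_u(x)-Y_u(x-u)\big]
\simeq-y^{-d}\epsilon_x\sum_u\big[h_u(x)-h_u(x-u)\big]\simeq0 .
\end{equation}
The last step uses Eq.~(\ref{cons}), with $f$ equal to $\epsilon_x$ times the
indicator of the fixed outside variables, and the fact that a divergence sums
to zero at fixed particle number.

Thus $\br{\tilde r_x}$ is the divergence of a flow of magnitude at most $w$.
Since $\sum_x\tilde r_x=\sum_xr_x$, subtracting these flows from $J_0$ leaves
an exactly divergence-free flow $J_1$ of range at most $3R$. The ratio
$J_1/w$ is local, because the sums over distant spins cancel against $w$.

The fourth step secures the signs. The NN hops occur only in the first sum of
Eq.~(\ref{J0}). There $V_x-2\le-1$, so the flow vanishes on vertical NN hops
and is positive on every rightward NN hop. On long hops we split $J_1$ into a
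main part and a remainder. The main part is the last sum of Eq.~(\ref{J0})
restricted to $l\le d-3$. It points to the right by Eq.~(\ref{t}). The
remainder is bounded by $CR^2w$, since $O(R^2)$ values of $x$ contribute to a
given hop. We now modify both parts without changing their divergences.

At fixed $\sigma$, let $z\in Q_x\setminus Q_{x+c}$ and
$z'\in Q_{x+c}\setminus Q_x$ be open. The flow $T_1(Q_x,Q_{x+c})$ contains
the unit flow $z\to z'$ with coefficient at least
$|Q_x\cup Q_{x+c}|^{-2}\ge R^{-5}$. For every pair of open sites $e,e'$ in
$Q_x\cap Q_{x+c}$, with $e'$ strictly to the right of $e$, divert the amount
$R^{-10}$ of it to the three unit flows $z\to e$, $e\to e'$, and $e'\to z'$.
The divergence is unchanged by Eq.~(\ref{unit}). There are at most $16R^4$
pairs, so no coefficient becomes negative.

Consider any long rightward hop $\eta\to\eta'$ of length at most $R$, and
choose $x$ so that both of its ends lie in $Q_x\cap Q_{x+c}$. Each of the two
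strips $Q_x\setminus Q_{x+c}$ and $Q_{x+c}\setminus Q_x$ has width two, so it
either holds a particle of $\eta\cup\eta'$ or has room for one. Adding at
most three particles to $\eta$ thus forces the target site and one site in
each strip to be open. Applying Eq.~(\ref{good}) to the enlarged
configuration, we find that the main part on this hop is at least
\begin{equation}
\tfrac1{256}\,t_{d-1}R^{-10}\,w(\eta).
\label{lower}
\end{equation}

Next we reroute the remainder. Take one of its hops, from $e$ to $e'$. Choose
three points within a bounded distance of the quarter points of the segment
$ee'$, so that their abscissas differ by at least $3$ from each other and
from those of $e$ and $e'$. Keep such a point if it has no occupied neighbor,
and otherwise replace it by an occupied neighbor. We obtain a chain of five
sites from $e$ to $e'$ whose union with $\eta$ is an allowed configuration.
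For large $R$ its four links are long, not vertical, and of length at most
$R$.

The hop can be performed by using each link once. If the second site is
empty, we use the first link and continue along the shorter chain. If it is
occupied, we treat the shorter chain first. Each intermediate configuration
differs from $\eta$ on at most five sites, so its weight is within a factor
$4^5$ of $w(\eta)$. A given step is used by at most $R^C$ of the original
hops, since such a hop is determined by the step, the five sites, and their
occupations. The rerouted remainder is therefore bounded by $R^Cw$, and it is
confined to hops covered by Eq.~(\ref{lower}) and their reverses. As
$t_{d-1}\ge3^{d-1}$ and $R=20d$, the main part dominates for large $d$. We
fix such a $d$. This completes the construction of $J$ and the proof of
stationarity.

It remains to derive (i)--(iv). We use two standard properties of the
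zero-field Ising ferromagnet on large tori, both locally uniform in $K$.
First, let an even local spin function be averaged over a square of side
proportional to $L$. The probability that this average differs from its
infinite-volume value by a fixed amount is exponentially small in $L^2$. So
is the probability that the absolute magnetization exceeds $m$ by a fixed
amount. These bounds follow from the large deviation principle, because all
Gibbs states are mixtures of the plus and minus states \cite{ah,ellis}.
Second, for $K>K_c$ the energy has variance $O(L^2)$ and the absolute
magnetization tends to $m$ in probability \cite{mw,ccs}.

Our stationary state is obtained from the weight $\zeta^N$ on admissible
pairs by conditioning on $N$. Choose $\zeta$ so that the mean particle number
is $N$. By Eq.~(\ref{M}) the coupling then tends to the value in
Eq.~(\ref{state}). Given $\sigma$, the particle number is binomial with $M$
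trials and probability $p=\zeta/y$. Since $M/L^2$ is concentrated, the
conditioning event has probability $e^{-o(L^2)}$, so the first property
survives the conditioning. The conditioned spin distribution is also
translation invariant and even under a global flip. It therefore converges
locally to the symmetric Ising state. Given $\eta$, the spins are independent
with means $s_x$, which proves the statement on correlations in (iv).

Given $\sigma$, the $N$ particles are spread uniformly over the open sites,
and $N/M\to p$. Up to boundary terms, Eq.~(\ref{M}) also counts the open
sites of a square, and (ii) follows. Next, $\Phi$ differs from $(M_A-M_B)/M$
by a quantity that tends to zero in probability, where $M_A$ and $M_B$ count
the open sites of the two sublattices. One has
\[
M_A-M_B=\sum_x\sigma_x
+\tfrac14\sum_x\sigma_x(\sigma_{x+a}-\sigma_{x+b}),
\]
and the last sum is $o(L^2)$ in probability. This proves (iv) for $K\le K_c$.

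For $K>K_c$, Chebyshev's inequality and the local limit theorem for the
binomial distribution show that the conditioning event has probability at
least of order $1/L$. Given any $\sigma$, its probability is $O(1/L)$. The
conditioned spin distribution thus has a bounded density with respect to the
Ising measure. The absolute magnetization of the $L^2/2$ spins still tends to
$m$, which completes (iv). By Eq.~(\ref{net}), the current is $2P-1$ times
the mean of a nonnegative local function. This function is positive at an
isolated particle, an event of positive probability in the limit. This proves
(iii).

Finally we prove (i). A finite Markov chain with a strictly positive
stationary weight has no transient states. Hence every possible hop can be
undone by further hops, even at $P=1$. In a maximal allowed configuration,
every site is occupied or has an occupied neighbor, so its particles are
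connected by steps of length at most three. It follows that all $N$-particle
subsets of any allowed configuration communicate.

Suppose that $\eta\subset\xi$, where $\xi$ is allowed and $|\xi|\ge N+2L$.
For $0\le i<L$, obtain $\xi_i$ from $\xi$ by emptying the columns $0$ and
$i+1$ (modulo $L$) and replacing the columns $1,\dots,i$ by the full $A$
pattern. A column holds at most $L/2$ particles, so consecutive members of
the sequence $\xi,\xi_0,\dots,\xi_{L-1}$ share at least $N$ particles. As
$\xi_{L-1}\subset A$, the configuration $\eta$ communicates with all
$N$-particle subsets of $A$. We may take for $\xi$ the set of open sites.
Since $N/M\to p<1$, it is large enough with probability tending to one, and
(i) follows. Exceptional classes do exist: full diagonals spaced three sites
apart admit no hop at all.

In summary, an NNE gas on the square lattice can be driven by an arbitrarily
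strong uniform field, with finite-range single-particle hops, and still have
an exactly known stationary state. That state is homogeneous, carries a
current, and orders through an Ising transition with the critical
concentration and amplitude of Eq.~(\ref{critical}). The range $R$ produced
by the proof is large and has not been optimized. If the requirement of a
uniform field is dropped, explicit rates of range three suffice, and the
current is given by Eq.~(\ref{explicit}). Our argument does not cover the
constant rates of Ref.~\cite{ss}. For those rates the simulated critical
concentration moves with the drive, and a proof of Ising behavior remains
open.

\end{document}
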